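# A short proof that a nonrecursive many-one degree contains one or infinitely many finite-one degrees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cintioli proved that every nonrecursive many-one degree contains either exactly one or infinitely many finite-one degrees. His proof combines a finite-injury construction relative to $0'$ with Maslova's theorem for computably enumerable degrees. We give a self-contained proof of about one page that uses neither. The priority construction is replaced by one greedy sequence of numbers, and all degrees are treated alike. The proof also gives more: a nonrecursive many-one degree that is not a single one-one degree contains an infinite antichain of finite-one degrees.

## 1. Introduction

For $A,B\subseteq\mathbb N$, write $B\le_m A$ if $B=f^{-1}(A)$ for some total computable function $f$. Write $B\le_{\mathrm{fo}}A$ if $f$ can be chosen *finite-one*, meaning that every fibre $f^{-1}(x)$ is finite. Write $B\le_1A$ if $f$ can be chosen injective. We give a new proof of the following theorem, which answered Open Question 2 of Richter, Stephan and Zhang [7].

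**Theorem 1** (Cintioli [2]). *Every nonrecursive many-one degree contains either exactly one or infinitely many finite-one degrees.*

### Previous results

Young [9] proved the analogous dichotomy for one-one degrees. Richter, Stephan and Zhang [7] showed by a finite-injury argument that a nonrecursive many-one degree with more than one one-one degree contains an infinite antichain of one-one degrees. This solved a problem of Odifreddi [6, Problem 5].

For finite-one degrees, Maslova [4] proved Theorem 1 for computably enumerable (c.e.) many-one degrees, and obtained antichains in that case; we rely on the account of her work in [7]. Cintioli [1] found infinite antichains of finite-one degrees in the many-one degree of every $m$-rigid set. These sets form a comeager class of measure one.

To our knowledge, the only earlier proof of Theorem 1 in full is the one in [2]. It proves an interpolation theorem for sets that are neither c.e. nor co-c.e., using a finite-injury construction relative to $0'$ with two families of requirements. It quotes Maslova's theorem for the remaining sets.

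### What is new

We prove the following stronger statement directly. The proof has no priority argument, needs no separate treatment of c.e. sets, and quotes no result about degrees.

**Theorem 2.** *Let $A$ be nonrecursive, and suppose that some set $B$ satisfies $B\le_m A$ and $B\not\le_1A$. Then there are sets $C_0,C_1,\dots$ such that $A\le_1C_i\le_mA$ for all $i$, and $C_i\not\le_{\mathrm{fo}}C_j$ whenever $i\ne j$.*

*Proof of Theorem 1 from Theorem 2.* If a nonrecursive many-one degree contains more than one finite-one degree, it contains sets $A,B$ with $B\not\le_{\mathrm{fo}}A$, and hence $B\not\le_1A$. The sets $C_i$ then represent infinitely many finite-one degrees inside it. ∎

As far as we know, the antichain in Theorem 2 was previously available only in special cases such as those above. Section 2 contains the whole proof. Section 3 derives some by-products, and Section 4 compares the argument with [2] and credits the ideas it borrows.

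## 2. The proof

Let $(W_e)_{e\in\mathbb N}$ be the standard list of c.e. sets, and let $\langle\cdot,\cdot\rangle$ be a computable pairing bijection. Intervals are intervals of natural numbers. We use the textbook fact that the $\Pi^0_2$ relations include the $\Sigma^0_1$ and $\Pi^0_1$ relations and are closed under $\wedge$, $\vee$, $\forall$ and computably bounded quantifiers.

A *ceer* is a c.e. equivalence relation on $\mathbb N$. It *respects* $A$ if each of its classes lies inside $A$ or inside the complement of $A$.

**Lemma 3.** *If $A$ is as in Theorem 2, then every ceer that respects $A$ has infinitely many finite classes.*

*Proof.* Otherwise, for some such ceer and some $b$, the class of every $x>b$ is infinite. Let $f$ be a many-one reduction of $B$ to $A$. Since $A$ is infinite and coinfinite, we may assume that $f(u)>b$ for all $u$: replace each of the finitely many values $x\le b$ by a fixed number above $b$ on the same side of $A$.

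Let $g(u)$ be the first number enumerated into the class of $f(u)$ that differs from $g(0),\dots,g(u-1)$. Then $g$ is total, computable and injective, and it reduces $B$ to $A$. This contradicts $B\not\le_1A$. ∎

**Lemma 4.** *There are $\Pi^0_2$ sets $P_0,P_1,\dots$ with the following property. If a ceer has infinitely many finite classes, then for each $i$ one of its finite classes meets $P_i$ and meets no $P_j$ with $j\ne i$.*

*Proof.* For $n=\langle e,i\rangle$, let $E_n$ be the equivalence relation generated by the pairs $(x,y)$ with $\langle x,y\rangle\in W_e$. These relations are uniformly c.e. Write $[x]_n$ for the $E_n$-class of $x$. Put $a_{-1}=0$, and for $n\ge0$ define

$$
a_n=\begin{cases}
\text{the least }x\text{ with }[x]_n\subseteq(a_{n-1},x], & \text{if there is one},\\
a_{n-1}+1, & \text{otherwise.}
\end{cases}
$$

This sequence is strictly increasing, because $x\in[x]_n$. Let

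$$
P_i=\{a_{\langle e,i\rangle}:e\in\mathbb N\}.
$$

Suppose that a ceer $E$ has infinitely many finite classes, and fix $i$. Then $E=E_n$ for some $n=\langle e,i\rangle$. Since classes are disjoint, some finite class lies entirely above $a_{n-1}$. Its maximum $x$ satisfies $[x]_n\subseteq(a_{n-1},x]$, so the first case of the definition applies. Hence $[a_n]_n\subseteq(a_{n-1},a_n]$. This finite class contains $a_n$ and no other term of the sequence, so it meets $P_i$ and no other $P_j$.

It remains to check that $P_i$ is $\Pi^0_2$. The condition $[x]_n\subseteq(a,x]$ is the $\Pi^0_1$ relation

$$
T(n,a,x):\qquad \forall y\,\bigl(x\mathrel{E_n}y\ \to\ a<y\le x\bigr).
$$

So the rule that leads from $a_{n-1}=a$ to $a_n=x$ is the $\Pi^0_2$ relation

$$
S(n,a,x):\qquad
\bigl(T(n,a,x)\wedge\forall y<x\ \neg T(n,a,y)\bigr)\ \vee\ \bigl(x=a+1\wedge\forall y\ \neg T(n,a,y)\bigr).
$$

Now $x\in P_i$ if and only if there is a sequence $0=x_{-1}<x_0<\dots<x_n=x$, with $n$ of the form $\langle e,i\rangle$, such that $S(k,x_{k-1},x_k)$ holds for $k=0,\dots,n$. Such a sequence is determined by a subset of $[0,x]$, so the quantifier over sequences is computably bounded. Therefore $P_i$ is $\Pi^0_2$. ∎

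*Proof of Theorem 2.* Fix $i$, and write $x\in P_i\iff\forall r\,\exists s\,Q(x,r,s)$ with $Q$ computable. The c.e. set

$$
\{(x,k):\forall r<k\ \exists s\ Q(x,r,s)\}
$$

contains every pair $(x,0)$. It contains infinitely many pairs with first coordinate $x$ exactly when $x\in P_i$. Enumerate it without repetition, and let $p_i(u)$ be the first coordinate of the $u$-th pair. Then $p_i$ is a computable surjection, and

$$
p_i^{-1}(x)\text{ is infinite}\iff x\in P_i. \tag{1}
$$

Put $C_i=p_i^{-1}(A)$. Then $C_i\le_mA$ via $p_i$, and $A\le_1C_i$ via $x\mapsto\min p_i^{-1}(x)$.

Let $i\ne j$, and let $h$ be any many-one reduction of $C_i$ to $C_j$. Let $E$ be the ceer generated by the pairs $\bigl(p_i(u),\,p_j(h(u))\bigr)$ for $u\in\mathbb N$. It respects $A$, because

$$
p_i(u)\in A\iff u\in C_i\iff h(u)\in C_j\iff p_j(h(u))\in A.
$$

By Lemmas 3 and 4, some finite $E$-class $F$ meets $P_i$ and misses $P_j$. By the definition of $E$, the function $h$ maps $p_i^{-1}(F)$ into $p_j^{-1}(F)$. By (1), the first of these sets is infinite and the second is finite. So $h$ is not finite-one. ∎

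This completes the proof of Theorems 1 and 2.

## 3. By-products

Sets that are incomparable under $\le_{\mathrm{fo}}$ are also incomparable under $\le_1$. So Theorem 2 gives a priority-free solution of Odifreddi's problem. It does not give the finer result of [7] that the antichain of one-one degrees can be placed inside a single finite-one degree.

Next, let $\operatorname{Cyl}(A)=\{\langle x,k\rangle:x\in A,\ k\in\mathbb N\}$. Clearly $\operatorname{Cyl}(A)\le_mA$. If $B\le_mA$ via $f$, then $B\le_1\operatorname{Cyl}(A)$ via $u\mapsto\langle f(u),u\rangle$. So a set $B$ as in Theorem 2 exists exactly when $\operatorname{Cyl}(A)\not\le_1A$, that is, when $A$ is not a *cylinder*.

The interpolation theorem [2, Theorem 5] finds one finite-one degree strictly between a non-cylinder $A$ and $\operatorname{Cyl}(A)$, provided that $A$ is neither c.e. nor co-c.e. The following corollary weakens the hypothesis and strengthens the conclusion.

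**Corollary 5.** *Let $A$ be nonrecursive and not a cylinder. Then every countable partial order embeds into the finite-one degrees strictly between those of $A$ and $\operatorname{Cyl}(A)$.*

*Proof.* For a computable set $X$, let $P_X=\{a_{\langle e,i\rangle}:e\in\mathbb N,\ i\in X\}$. This set is $\Pi^0_2$: add the decidable condition $i\in X$ to the last paragraph of the proof of Lemma 4. Define $p_X$ and $C_X=p_X^{-1}(A)$ from $P_X$ as in the proof of Theorem 2. Then $A\le_1C_X\le_1\operatorname{Cyl}(A)$. We claim that, for computable $X$ and $Y$,

$$
C_X\le_{\mathrm{fo}}C_Y\iff X\subseteq Y. \tag{2}
$$

Suppose that $i\in X\setminus Y$. A class that meets $P_i$ and no other $P_j$ meets $P_X$ and misses $P_Y$. So the proof of Theorem 2, with $p_X,p_Y$ in place of $p_i,p_j$, shows that $C_X\not\le_{\mathrm{fo}}C_Y$.

Suppose instead that $X\subseteq Y$. Let $h(u)$ be the largest $v\le u$ with $p_Y(v)=p_X(u)$. If there is none, let $h(u)$ be the least $v$ with $p_Y(v)=p_X(u)$. Then $h$ is total and computable, and it reduces $C_X$ to $C_Y$.

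To see that $h$ is finite-one, fix $v$ and put $x=p_Y(v)$, so that $h^{-1}(v)\subseteq p_X^{-1}(x)$. If $x\notin P_X$, this set is finite. If $x\in P_X$, then $x\in P_Y$, so $p_Y(v')=x$ for some $v'>v$. Every $u\ge v'$ in $p_X^{-1}(x)$ then has $h(u)\ge v'$, so $h^{-1}(v)\subseteq[0,v')$. This proves (2).

By a theorem of Mostowski [5], there is a computable partial order $\preceq$ on $\mathbb N$ into which every countable partial order embeds. The sets $X_k=\{2i:i\preceq k\}$ are computable, and $X_k\subseteq X_l$ if and only if $k\preceq l$. Also $\varnothing\subsetneq X_k\subsetneq\mathbb N$. By (2), the map $k\mapsto C_{X_k}$ embeds $\preceq$ strictly between $C_\varnothing$ and $C_{\mathbb N}$, and hence strictly between $A$ and $\operatorname{Cyl}(A)$. ∎

## 4. Comparison and credits

Several ingredients are borrowed, although each is proved above in the form we need.

- Pulling $A$ back along computable surjections is the method of [1], [2] and [7].
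- Realizing a $\Pi^0_2$ set as the set of points with infinite fibre, as in (1), is the idea of [2, Lemma 1].
- Pairwise disjoint computable sets of such points give the antichains for $m$-rigid sets in [1, Section 5].
- Lemma 3 is a form of the classical padding argument for cylinders (see Rogers [8]), with a finite patch as in [7] and [2, Lemma 4].
- Ceers are a classical tool in the study of strong reducibilities; see Ershov [3].

The new ingredient is Lemma 4, applied to the ceer generated by a reduction. It simplifies the proof in [2] in three ways.

**Classes are disjoint.** In [2], a reduction gives a family of c.e. sets that may overlap. Finding a finite member that avoids a given finite set takes a separate argument [2, Lemma 2]. That argument assumes that $A$ is neither c.e. nor co-c.e., which is why Maslova's theorem is needed there. For equivalence classes the avoidance is automatic, and Maslova's dichotomy becomes a special case of the result.

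**One point does both jobs.** The construction in [2] has one family of requirements that keeps fibres finite and a competing family that makes fibres infinite. Here the single point $a_n$, for $n=\langle e,i\rangle$, gives its class an infinite $p_i$-fibre. Being the maximum of that class, it also keeps all later terms out of the class. No conflict arises.

**The sequence need not be approximated.** Deciding which case defines $a_n$ is a $\Sigma^0_2$ question. But when we test whether $x$ is a term of the sequence, every positive answer used on the way has a witness at most $x$, and the negative answers are $\Pi^0_2$ statements. A quantifier count therefore replaces the oracle construction and its verification.
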